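# Green's formula without the transmission condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a full Green's formula, with Dirichlet and Neumann traces of both arguments, for every scalar elliptic classical pseudodifferential operator on a smooth bounded domain. The order may be any complex number. No parity or transmission condition is imposed, and the boundary exponent may vary along the boundary. The boundary form is always local, and we compute it explicitly. For strongly elliptic operators we extend the formula to the maximal domain and solve the nonhomogeneous Dirichlet problem. For even symbols, elliptic or not, the result shows that the operator $B$ in Grubb's Green's formula, previously thought to be nonlocal in general, is a differential operator.

## 1. Previous results and what is new

Let $\Omega\subset\mathbb R^n$ be smooth and bounded, with boundary $Y$, interior unit normal $\nu$, and distance function $d$. Let $P$ be a classical pseudodifferential operator of order $2a>0$ with even symbol: $p_j(x,-\xi)=(-1)^jp_j(x,\xi)$. Grubb [G18, Theorem 4.4] proved that
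$$
(Pu,v)_\Omega-(u,P^*v)_\Omega=(s_0\gamma_1^{a-1}u+B\gamma_0^{a-1}u,\gamma_0^{a-1}v)_Y-(s_0\gamma_0^{a-1}u,\gamma_1^{a-1}v)_Y \tag{1}
$$
for $u,v$ in the transmission space $H^{(a-1)(\sigma)}(\overline\Omega)$, $\sigma>a+\frac12$. Here $\gamma_k^{a-1}u=\Gamma(a+k)\partial_\nu^k(u/d^{a-1})|_Y$, $s_0=p_0(y,\nu)$, and $B$ is a first-order pseudodifferential operator on $Y$.

The best subsequent results known to me are the following.

* [G20] shows that $B=0$ for $(-\Delta)^a$, and that $B$ is a multiplication for $(-\Delta+c\cdot\nabla+c_0)^a$. It states that $B$ can be nonlocal for other operators.
* [G21] gives a full Green's formula for translation-invariant operators on a half-space, again with a pseudodifferential boundary term. As explained in [G22], it requires the full $\mu$-transmission condition. This generally fails for nonsymmetric stable operators such as $(-\Delta)^{1/2}+b\cdot\nabla$.
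* Without that condition, [G22] proves a "halfways" formula, in which one of the two Dirichlet traces vanishes. It applies to translation-invariant operators on a half-space.
* Dipierro, Ros-Oton, Serra and Valdinoci [DRSV] prove a Pohozaev-type identity for nonsymmetric stable operators on curved domains, with both Dirichlet traces zero. Earlier identities of this type for even symbols are in [RS, G16].

This paper improves (1) in three ways.

1. The parity and transmission conditions are removed, for $x$-dependent operators of any order on curved domains (Theorems 1 and 2).
2. The operator $B$ is shown to be differential in all cases, and is computed. This is new even in the setting of (1) (Corollary 4).
3. For strongly elliptic operators, one argument may range over the whole maximal domain (Theorem 3).

Boundaries and symbols are smooth throughout. The partial formulas in [DRSV] and [G22] allow less regularity, and in that respect they are not superseded.

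Variable exponents, logarithmic boundary expansions and the Wiener–Hopf argument of Section 6 go back to Vishik and Eskin; see [E, CD]. Theorem 3 follows the pattern of Lions and Magenes [LM]. Green pairings with variable exponents for first-order wedge differential operators appear in [KM]. Our proof of Green's formula compares the effects of translating $u$ and $v$ into the domain.

## 2. Results

### The operator

Let $P$ be a scalar classical pseudodifferential operator of order $m\in\mathbb C$, with symbol $p\sim\sum p_j$ and subprincipal symbol
$$p_{\rm sub}=p_1+\tfrac i2\textstyle\sum_j\partial_{x_j}\partial_{\xi_j}p_0 .$$
Only its kernel near $\overline\Omega\times\overline\Omega$ matters, so we take the kernel compactly supported. The pairing $\langle\cdot,\cdot\rangle$ is bilinear. The transpose is $P^\top$, so that $\overline{P^*v}=P^\top\bar v$. Restriction to $\Omega$ is denoted $r^+$.

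Our standing assumption is that there are complex functions $s,\delta\in C^\infty(Y)$ with
$$p_0(y,\pm\nu(y))=s(y)e^{\pm i\pi\delta(y)}. \tag{H}$$
Fix such functions and put
$$\mu=\tfrac m2+\delta,\qquad \mu'=\tfrac m2-\delta .$$
For $P^\top$ we use $(s,-\delta)$, which interchanges $\mu$ and $\mu'$.

Every even symbol satisfies (H) with $\delta=0$. **Every elliptic symbol satisfies (H), with $s$ nowhere zero.** Indeed, define $2\pi i\delta$ as the integral of $d_\xi p_0/p_0$ along a half great circle from $-\nu$ to $\nu$. For $n\ge3$ the choice of half circle is immaterial. For $n=2$ take the counterclockwise one. For $n=1$ take any logarithm of $p_0(y,\nu)/p_0(y,-\nu)$.

Near $Y$ write $x=y+t\nu(y)$ with $|t|<3r$, and $dx=J\,dS\,dt$. Then $J|_Y=1$. Put $\kappa=\partial_tJ|_Y=\Delta d|_Y$.

Define vector fields $W_\pm$, functions $K_\pm$, and first-order differential operators $M_\pm$ on $Y$ by
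$$
\begin{aligned}
W_\pm&=\pm e^{\mp i\pi\delta}\,(\nabla_\xi p_0)^{\tan}(y,\pm\nu),\\
K_\pm&=e^{\mp i\pi\delta}\,\nu\cdot(\nabla_xp_0)(y,\pm\nu)+\kappa s,\\
M_\pm&=W_\pm+\tfrac12\operatorname{div}_YW_\pm+\delta K_\pm\pm ie^{\mp i\pi\delta}p_{\rm sub}(y,\pm\nu).
\end{aligned}
$$
Here "tan" is the component tangent to $Y$, and vector fields act as derivations. For any pair $c_\pm$ write
$$c^{\rm av}=\frac{c_++c_-}2,\qquad c^{\rm jp}=\frac{c_+-c_-}{2\pi i}.$$
The boundary operator is
$$\boxed{B=M^{\rm av}-K^{\rm jp}.}\tag{2}$$

### The functions

For $\alpha\in C^\infty(Y;\mathbb C)$, let $S^\alpha$ be the space of smooth functions $b(y,\tau)$ on $Y\times\mathbb R$ such that
$$|\partial_y^\beta\partial_\tau^kb|\le C_{\beta k\varepsilon}(1+|\tau|)^{\operatorname{Re}\alpha(y)-k+\varepsilon}\quad\text{for all }\beta,k\text{ and all }\varepsilon>0 .$$
The $\varepsilon$ accommodates logarithms. Congruences between symbols are understood for $|\tau|\ge1$.

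Fix an even $\chi\in C_c^\infty(-r,r)$ equal to $1$ near $0$. A hat denotes the Fourier transform $\int e^{-it\tau}(\cdot)\,dt$. Let $\mathcal A^\alpha$ be the space of distributions $g$, smooth off $Y$, with $\widehat{\chi g}\in S^{-\alpha-1}$. Let $\dot{\mathcal A}^\alpha$ consist of those supported in $\overline\Omega$. These are the conormal distributions whose singularity is at most $|t|^{\operatorname{Re}\alpha(y)-0}$. Every $\mathcal A^\alpha$ contains $C^\infty$.

Let $I^z=t_+^z/\Gamma(z+1)$, an entire family of distributions. Define $\mathcal D_P$ as the space of all $u$ that satisfy
$$r^+Pu\in r^+\mathcal A^{1-\mu'}\tag{3}$$
and have an expansion
$$u-\chi\Big(u_0I^{\mu-1}+(u_1-u_{11}\partial_z+u_{12}\partial_z^2)I^z\big|_{z=\mu}\Big)\in\dot{\mathcal A}^{\mu+1}\tag{4}$$
with coefficients in $C^\infty(Y)$. The coefficients are unique, by (10) below. We call $u_0$ the **Dirichlet trace** and $u_1$ the **Neumann trace**. If $\mu=a>0$ is constant and $u\in d^{a-1}C^\infty(\overline\Omega)$, then $u_k=\gamma_k^{a-1}u$ for $k=0,1$.

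Let $T_hg(y,t)=g(y,t-h)$. For $v$ supported in $\overline\Omega$, set
$$\langle f,v\rangle_\Omega=\lim_{h\downarrow0}\big\langle f,(1-\chi)v+T_h(\chi v)\big\rangle\tag{5}$$
when this makes sense. It depends only on $r^+f$.

Write $\dot H^\sigma=\{u\in H^\sigma(\mathbb R^n):\operatorname{supp}u\subset\overline\Omega\}$ and $\overline H^\sigma=r^+H^\sigma(\mathbb R^n)$. On $\overline H^{-\sigma}\times\dot H^\sigma$, (5) is the usual duality, by continuity of translations.

### Statements

**Theorem 1 (Green's formula).** Assume (H). For $u\in\mathcal D_P$ and $v\in\mathcal D_{P^\top}$, both pairings below exist, and
$$
\boxed{\langle Pu,v\rangle_\Omega-\langle P^\top v,u\rangle_\Omega=\int_Y\big(s(u_1v_0-u_0v_1)+(Bu_0)v_0\big)\,dS}\tag{6}
$$
with the differential operator $B$ of (2). If $\operatorname{Re}\mu>0$ and $\operatorname{Re}\mu'>0$, both pairings are absolutely convergent integrals over $\Omega$.

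**Theorem 2 (the domain).** Assume (H) with $s$ nowhere zero, as holds for every elliptic $P$. Then the expansion (4) is automatic:
$$\mathcal D_P=\{u\in\dot{\mathcal A}^{\mu-1}:\ r^+Pu\in r^+\mathcal A^{1-\mu'}\}.$$
The map $u\mapsto(u_0,u_1)$ sends $\mathcal D_P$ onto $C^\infty(Y)^2$. The logarithmic coefficients are determined by
$$2s\,u_{12}=(W^{\rm jp}\delta)\,u_0,\qquad s\,u_{11}=\tfrac12(W^{\rm av}\delta)\,u_0-M^{\rm jp}u_0 .\tag{7}$$

For the next theorem let $m=2a>0$, and let $P$ be strongly elliptic: $\operatorname{Re}p_0(x,\xi)>0$ for $x\in\overline\Omega$ and $\xi\ne0$. Choose $\delta$ with $|\operatorname{Re}\delta|<\frac12$, using principal logarithms. Give
$$\mathcal D_{\max}=\{u\in\dot H^{a-1}:r^+Pu\in\overline H^{1-a}\}$$
its graph norm. For $P=-\Delta$ this is the usual maximal domain in $L^2(\Omega)$.

**Theorem 3 (strongly elliptic operators).**

(a) $\mathcal D_P$ is dense in $\mathcal D_{\max}$. The two traces extend uniquely to continuous maps from $\mathcal D_{\max}$ to $\mathcal D'(Y)$ with its weak topology. Formula (6) holds for all $u\in\mathcal D_{\max}$ and $v\in\mathcal D_{P^\top}$. For $u\in\mathcal D_{\max}$, one has $u_0=0$ if and only if $u\in\dot H^a$.

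(b) The spaces $N=\{u\in\dot H^a:r^+Pu=0\}$ and $N'=\{v\in\dot H^a:r^+P^\top v=0\}$ have the same finite dimension, and lie in $\mathcal D_P$ and $\mathcal D_{P^\top}$ respectively. Let $\varphi\in C^\infty(Y)$ and $f\in r^+\mathcal A^{1-\mu'}$, for example $f\in C^\infty(\overline\Omega)$. The problem
$$r^+Pu=f,\qquad u_0=\varphi,\qquad u\in\mathcal D_{\max}$$
is solvable if and only if $\langle f,v\rangle_\Omega+\int_Ys\varphi v_1\,dS=0$ for all $v\in N'$. The solution is unique modulo $N$ and belongs to $\mathcal D_P$.

**Corollary 4 (even symbols).** Let $P$ have order $2a>0$ and even symbol; ellipticity is not assumed. Then (1) holds on $H^{(a-1)(\sigma)}(\overline\Omega)$, $\sigma>a+\frac12$, with
$$B=W+\tfrac12\operatorname{div}_YW+i\,p_{\rm sub}(y,\nu),\qquad W=(\nabla_\xi p_0)^{\tan}(y,\nu).$$
In particular, $B=0$ exactly when $W$ and $p_{\rm sub}(y,\nu)$ vanish identically.

*Remark.* This corrects the symbol formulas for $B$ in [G18, G20], cited here in their arXiv versions. The existence statement (1) is unaffected. The computation of $I_3-I_3'$ in the proof of [G18, Theorem 4.1] omits the term $a([s_0,\langle D'\rangle]u_0,v_0)$. The omitted operator has principal symbol $ia\langle\xi'\rangle^{-1}\xi'\cdot\nabla s_0$. This cancels the nonpolynomial term in the formula of [G20, Theorem 4.2].

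**Corollary 5 (Pohozaev-type identity).** In the setting of Theorem 3, let $u,v\in\dot H^a$ with $r^+Pu,\ r^+P^\top v\in C^\infty(\overline\Omega)$. Then
$$\langle Pu,\partial_jv\rangle_\Omega+\langle P^\top v,\partial_ju\rangle_\Omega=\int_Y\Gamma(\mu+1)\Gamma(\mu'+1)\,s\,\nu_j\frac u{d^\mu}\frac v{d^{\mu'}}\,dS+\langle[P,\partial_j]u,v\rangle .$$

In the smooth setting, this extends the identity of [DRSV] to all $x$-dependent strongly elliptic operators of positive order. An extension to more general pseudodifferential operators was anticipated there.

## 3. Conormal preliminaries

On the cylinder $Y\times\mathbb R$, let $\mathcal A^\alpha$ mean the inverse Fourier transforms of $S^{-\alpha-1}$. Its elements are smooth for $t\neq0$ and rapidly decreasing as $|t|\to\infty$. A dot now indicates support in $t\ge0$. Let $H$ be the Heaviside function. For $\pm\tau>0$ put
$$L=\log(i\tau)=\log|\tau|\pm\tfrac{i\pi}2,\qquad L'=\log(-i\tau)=\log|\tau|\mp\tfrac{i\pi}2 .$$
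We use five standard facts.

**(F1)** For a polynomial $U$, the Fourier transform of $\chi U(-\partial_z)I^z$ is $U(L)(i\tau)^{-z-1}$ modulo rapidly decreasing symbols. This follows by differentiating $\widehat{I^z}=(i\tau+0)^{-z-1}$ in $z$. By reflection, $U(L')(-i\tau)^{-z-1}$ is the symbol of a distribution supported in $t\le0$. Both $z$ and the coefficients of $U$ may depend smoothly on $y$.

**(F2)** The multiplier $(1\pm i\tau)^{z(y)}$ maps $\mathcal A^\alpha$ to $\mathcal A^{\alpha-z}$ and preserves support in $\pm t\ge0$. It is convolution in $t$ with $e^{-t}I^{-z-1}$, or with its reflection.

**(F3)** If $g\in\mathcal A^c$ with a constant $c\le0$, then
$$|(t\partial_t)^k\partial_y^\beta g|\le C_{k\beta\varepsilon}|t|^{c-\varepsilon},\qquad 0<|t|<1,\tag{8}$$
uniformly on bounded sets of symbols. Conversely, let $c>-1$. A function that satisfies (8), and is smooth and rapidly decreasing with all derivatives away from $t=0$, belongs to $\mathcal A^c$. Both statements follow by splitting the Fourier integral at $|t\tau|\approx1$ and integrating by parts in the outer region.

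A distribution supported in $t=0$ has polynomial Fourier transform. Hence, for $c>-1$, elements of $\mathcal A^c$ have no part supported in $t=0$, and are integrable functions. We also obtain
$$g\in\mathcal A^0\Rightarrow Hg\in\dot{\mathcal A}^0,\qquad g\in\mathcal A^1\Rightarrow Hg-g(\cdot,0)He^{-t}\in\dot{\mathcal A}^1 .$$
For the second implication, integrate (8) for $\partial_tg$.

**(F4)** Call $g$ *$H^\sigma$-stable* if $Z_1\cdots Z_kg\in H^\sigma_{\rm loc}$ for all $k\ge0$ and all smooth vector fields $Z_j$ tangent to $Y$. By Plancherel's theorem, elements of $\mathcal A^\alpha$ are $H^\sigma$-stable when $\sigma<\min\operatorname{Re}\alpha+\frac12$.

Conversely, an $H^\sigma$-stable $g$ with $\sigma\ge0$ belongs to $\mathcal A^{\sigma-1/2}$. Indeed, $|\tau|^\sigma(\tau\partial_\tau)^k\partial_y^\beta\widehat{\chi g}\in L^2$ for all $k,\beta$, and Sobolev embedding in the variables $(y,\log|\tau|)$ gives the symbol estimates.

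**(F5)** Let $Q$ be a classical operator of order $m$ on the cylinder, with compactly supported kernel and principal symbol $q_0(y,t,\eta,\tau)$. Let $q_{\rm sub}$ be its subprincipal symbol relative to $dS\,dt$. Evaluating all symbols at $t=0$, $\eta=0$, put
$$q=q_0,\qquad \dot q=\partial_tq_0,\qquad X=\textstyle\sum_j(\partial_{\eta_j}q_0)\partial_{y_j}.$$
Then $Q\mathcal A^\alpha\subset\mathcal A^{\alpha-m}$, uniformly for bounded families of operators. For $g\in\mathcal A^\alpha$,
$$\widehat{Qg}\equiv q\hat g+q_{\rm sub}\hat g-i\big(X\hat g+\tfrac12(\operatorname{div}_YX)\hat g\big)+i\dot q\,\partial_\tau\hat g+\tfrac i2(\partial_\tau\dot q)\hat g\pmod{S^{m-\alpha-3}}.\tag{9}$$

To obtain (9), use local coordinates with $dS=dy$. The standard expansion for a pseudodifferential operator acting on a conormal distribution [H, §18.2] begins with
$$q\hat g+q_1\hat g-iX\hat g+i\partial_\tau(\dot q\hat g),$$
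and the remainder is two orders below the first term. Now substitute $q_1=q_{\rm sub}-\frac i2(\operatorname{div}_YX+\partial_\tau\dot q)$. Variable orders reduce to constant orders by pseudolocality and a partition of unity on whose pieces $\operatorname{Re}\alpha$ varies by less than $\varepsilon$.

## 4. The singularity of $Pu$

Choose $\chi_1\in C_c^\infty(-3r,3r)$ equal to $1$ on $[-2r,2r]$, and put
$$Q=\chi_1JP\chi_1 .$$
We regard $Q$ as an operator on the cylinder with measure $dS\,dt$. Its transpose there is $\chi_1JP^\top\chi_1$. For arguments supported in $|t|\le2r$, the pairing $\langle Qu,v\rangle$ on the cylinder equals $\langle Pu,v\rangle$ on $\mathbb R^n$.

For small $t$ we have $q_0(y,t,0,\tau)=J\,p_0(y+t\nu,\tau\nu)$. Moreover,
$$Q=\phi\,(J^{1/2}PJ^{-1/2})\,\phi,\qquad\phi=\chi_1J^{1/2}.$$
The subprincipal symbol is invariant for operators on half-densities [H, §18.1]. Multiplying an operator by $\phi$ on both sides multiplies its subprincipal symbol by $\phi^2$, because the two Poisson brackets cancel. Thus $q_{\rm sub}=p_{\rm sub}$ at $Y$.

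Put $\omega=(i\tau)^\mu(-i\tau)^{\mu'}=|\tau|^me^{\pm i\pi\delta}$ for $\pm\tau>0$. The quantities in (9) are then
$$q=s\omega,\qquad\dot q=K_\pm\omega,\qquad X=\frac\omega\tau W_\pm,\qquad q_{\rm sub}=\frac\omega{i\tau}\big(\pm ie^{\mp i\pi\delta}p_{\rm sub}(y,\pm\nu)\big).$$

If $u\in\dot{\mathcal A}^{\mu-1}$, then $(1-\chi)u\in C_c^\infty(\Omega)$, and this part affects neither (3) nor (4). So suppose that $u$ is supported in $0\le t<r$. Condition (3) says that $Qu$ agrees on $t>0$ with an element of $\mathcal A^{1-\mu'}$. By (F1), condition (4) says that
$$\hat u\equiv(i\tau)^{-\mu}\Big(u_0+\frac{U(L)}{i\tau}\Big)\pmod{S^{-\mu-2}},\qquad U(\lambda)=u_1+u_{11}\lambda+u_{12}\lambda^2.\tag{10}$$

**Lemma 6.** If $u$ satisfies (10), then for $\pm\tau\ge1$,
$$\widehat{Qu}\equiv(-i\tau)^{\mu'}\Big(su_0+\frac{R_\pm(L')}{i\tau}\Big)\pmod{S^{\mu'-2}},\tag{11}$$
where
$$R_\pm(\lambda)=sU(\lambda\pm i\pi)+M_\pm u_0-\big(\lambda\pm\tfrac{i\pi}2\big)(W_\pm\delta)u_0 .\tag{12}$$
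Condition (3) holds if and only if $R_+=R_-$, and this is equivalent to (7).

*Proof.* Insert (10) in (9). The first term gives $(-i\tau)^{\mu'}\big(su_0+sU(L)/(i\tau)\big)$. In all the other terms we may replace $\hat u$ by $u_0(i\tau)^{-\mu}$. After removing the factor $(-i\tau)^{\mu'}/(i\tau)$, they contribute as follows.

* The subprincipal term gives $\pm ie^{\mp i\pi\delta}p_{\rm sub}(y,\pm\nu)u_0$.
* The two terms with $\dot q$ give $(\mu-\frac m2)K_\pm u_0=\delta K_\pm u_0$.
* Since $W_\pm\omega=(L-L')(W_\pm\delta)\omega$, the two terms with $X$ give
$$W_\pm u_0-L(W_\pm\delta)u_0+\tfrac12\big(\operatorname{div}_YW_\pm+(L-L')W_\pm\delta\big)u_0 .$$

Using $L=L'\pm i\pi$, we obtain (11) and (12). Next,
$$R^{\rm jp}(\lambda)=s(u_{11}+2u_{12}\lambda)+M^{\rm jp}u_0-\lambda(W^{\rm jp}\delta)u_0-\tfrac12(W^{\rm av}\delta)u_0 .$$
So $R_+=R_-$ is equivalent to (7).

If $R_+=R_-$, then by (F1) the right side of (11) is the symbol of a distribution supported in $t\le0$. Hence (3) holds.

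Conversely, assume (3), and define $g$ by $\hat g=(1-i\tau)^{-\mu'}\widehat{Qu}$. By (F2), $g$ agrees on $t>0$ with an element of $\mathcal A^1$, so it is bounded there. On the other hand,
$$\hat g\equiv su_0+\frac{\mu'su_0+R_-(L')}{i\tau}+1_{\{\tau\ge1\}}\frac{(R_+-R_-)(L')}{i\tau}\pmod{S^{-2}} .$$
By (F1), everything except the last displayed term contributes a bounded function on $t>0$. As $t\downarrow0$,
$$\int_1^\infty e^{it\tau}(\log\tau)^k\frac{d\tau}\tau=\frac{|\log t|^{k+1}}{k+1}+O(|\log t|^k).$$
Boundedness of $g$ therefore forces $R_+-R_-=0$ at each $y$. ∎

## 5. Proof of Theorem 1

If $u$ or $v$ belongs to $C_c^\infty(\Omega)$, both sides of (6) vanish. We may therefore assume that both are supported in $0\le t<r$, and work on the cylinder. Then
$$\langle Pu,v\rangle_\Omega=\lim_{h\downarrow0}\langle Qu,T_hv\rangle,\qquad\langle P^\top v,u\rangle_\Omega=\lim_{h\downarrow0}\langle QT_hu,v\rangle .$$
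For $h\neq0$, the distributions in each pairing have disjoint singular supports. So the pairings are defined and transposition is legitimate.

**Step 1: translating $v$.** Let $F(h)=\langle Qu,T_hv\rangle$ for $h\ne0$, of either sign. By the convolution theorem, $F$ is the restriction to $h\ne0$ of the inverse Fourier transform of
$$\int_Y\widehat{Qu}(y,\tau)\,\hat v(y,-\tau)\,dS.\tag{13}$$
With $V(\lambda)=v_1+v_{11}\lambda+v_{12}\lambda^2$, formula (10) for $v$ gives
$$\hat v(y,-\tau)\equiv(-i\tau)^{-\mu'}\Big(v_0-\frac{V(L')}{i\tau}\Big)\pmod{S^{-\mu'-2}} .$$
By Lemma 6, $R_+=R_-=:R$. The variable exponents cancel in the product. Modulo $S^{-2}$, the function (13) equals
$$\int_Ysu_0v_0\,dS-\frac{E(L')}{-i\tau},\qquad\text{where}\quad E(\lambda)=\int_Y\big(R(\lambda)v_0-su_0V(\lambda)\big)\,dS .$$
The constant term transforms to a distribution supported at $h=0$, and the remainder is integrable. By (F1), there is a function $F_0$, continuous across $0$, such that for small $|h|$,
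$$
F(h)=\begin{cases}F_0(h),&h>0,\\[2pt] F_0(h)-E(-\partial_z)\dfrac{|h|^z}{\Gamma(z+1)}\Big|_{z=0},&h<0.\end{cases}\tag{14}
$$
In particular, $\langle Pu,v\rangle_\Omega=F_0(0)$ exists. Interchanging $(P,u)$ and $(P^\top,v)$ shows that $\langle P^\top v,u\rangle_\Omega$ exists as well.

**Step 2: translating $u$.** The operator $T_{-h}QT_h$ is obtained by replacing $t$ by $t+h$ in the symbol of $Q$. Taylor's formula gives
$$T_{-h}QT_h=Q+hQ'+h^2Q''_h .$$
Here $Q'$ has principal symbol $\partial_tq_0$, and $Q_h''$ is a bounded family of operators of order $m$. Therefore
$$\langle QT_hu,v\rangle=F(-h)+h\langle Q'u,T_{-h}v\rangle+h^2\langle Q''_hu,T_{-h}v\rangle .$$

For $Q''_h$, the function analogous to (13) is bounded in $S^0$. By (F3), the last term is $O(h^{1-\varepsilon})$.

For $Q'$, that function equals $C_\pm=\int_YK_\pm u_0v_0\,dS$ on $\pm\tau\ge1$, modulo $S^{-1}$. The inverse Fourier transform of $\operatorname{sgn}\tau$ at $x\neq0$ is $i/(\pi x)$. Using (F3) for the remainder, we get
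$$\langle Q'u,T_{-h}v\rangle=\frac{C_+-C_-}{2\pi i\,h}+O(h^{-\varepsilon}).$$
Consequently, as $h\downarrow0$,
$$\langle QT_hu,v\rangle=F(-h)+\int_YK^{\rm jp}u_0v_0\,dS+o(1).\tag{15}$$

**Step 3: comparison.** By Step 1, the left side of (15) has a finite limit. Hence so does $F(-h)$. The last term in (14) is a polynomial in $\log|h|$ of the same degree as $E$. It follows that **$E$ is a constant polynomial**. Now (14) and (15) give
$$\langle Pu,v\rangle_\Omega-\langle P^\top v,u\rangle_\Omega=E-\int_YK^{\rm jp}u_0v_0\,dS.\tag{16}$$

It remains to evaluate $E$. By (12),
$$R(\mp\tfrac{i\pi}2)=R_\pm(\mp\tfrac{i\pi}2)=sU(\pm\tfrac{i\pi}2)+M_\pm u_0 .$$
Averaging the values of $E$ at $\pm i\pi/2$ yields
$$E=\int_Y\big(s(u_1v_0-u_0v_1)+(M^{\rm av}u_0)v_0\big)dS-\frac{\pi^2}4\int_Ys(u_{12}v_0-u_0v_{12})\,dS .$$
The last integral is the coefficient of $\lambda^2$ in $E$, so it vanishes. Substitution in (16) proves (6).

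**Step 4: absolute convergence.** Suppose $\operatorname{Re}\mu'>0$. Apply (F3) locally in $y$. It shows that $v$ is an integrable function and that, for $t>0$,
$$|v|\le C_\varepsilon t^{\operatorname{Re}\mu'-1-\varepsilon},\qquad|Qu|\le C_\varepsilon t^{\min(0,\,1-\operatorname{Re}\mu')-\varepsilon}.$$
For small $\varepsilon$ the product of these bounds is integrable, and the second bound is decreasing in $t$. Dominated convergence in $\iint(Qu)(y,t+h)\,v(y,t)\,dS\,dt$ identifies $\langle Pu,v\rangle_\Omega$ with the Lebesgue integral. The other pairing is treated in the same way. ∎

## 6. Proofs of Theorem 2 and Corollary 4

*Proof of Theorem 2.* Lemma 6 gives (7) for every $u\in\mathcal D_P$. Given arbitrary $u_0,u_1\in C^\infty(Y)$, define $u_{11},u_{12}$ by (7), and define $u$ by (4) with zero remainder. Lemma 6 shows that $u\in\mathcal D_P$. This proves surjectivity.

Clearly $\mathcal D_P\subset\dot{\mathcal A}^{\mu-1}$. For the converse description, let $c\in\{-1,0\}$. Suppose that $u\in\dot{\mathcal A}^{\mu+c}$ satisfies (3) and is supported in $0\le t<r$. Define $w\in\dot{\mathcal A}^c$ by $\hat w=(1+i\tau)^\mu\hat u$. By (9),
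$$\widehat{Qu}\equiv s(1-i\tau)^{\mu'}\hat w\pmod{S^{\mu'-c-2}} .$$
Multiply by $s^{-1}(1-i\tau)^{-\mu'}$, which preserves support in $t\le0$. By (3),
$$w=g\ \text{ on }t>0,\qquad\text{for some }g\in\mathcal A^{c+1}.$$

*Case $c=0$.* Here $w$ is a function, so $w=Hg$. By (F3), $w-g(\cdot,0)He^{-t}\in\dot{\mathcal A}^1$. Thus
$$\hat u\equiv g(\cdot,0)(i\tau)^{-\mu-1}\pmod{S^{-\mu-2}}.$$
This has the form (10), so $u\in\mathcal D_P$.

*Case $c=-1$.* Here $Hg\in\dot{\mathcal A}^0$, and $w-Hg\in\mathcal A^{-1}$ is supported in $t=0$. Its Fourier transform is a polynomial in $\tau$ that belongs to $S^0$. It is therefore a smooth function $\varphi(y)$, and
$$\hat u\equiv\varphi\,(i\tau)^{-\mu}\pmod{S^{-\mu-1}}.$$
Subtract from $u$ the element of $\mathcal D_P$ constructed above with traces $(\varphi,0)$. The difference lies in $\dot{\mathcal A}^\mu$ and satisfies (3), so the first case applies. ∎

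*Proof of Corollary 4.* Take $\delta=0$. The functions $p_0$ and $\nabla_xp_0$ are even in $\xi$, while $\nabla_\xi p_0$ and $p_{\rm sub}$ are odd. Hence $K_+=K_-$, and $M_+=M_-$ is the operator in the statement.

Let $\mathcal E_{a-1}$ be $d^{a-1}C^\infty(\overline\Omega)$, extended by zero, with $d$ smoothed in the interior. By Taylor's formula, its elements satisfy (4) with $u_{11}=u_{12}=0$. Conditions (7) hold, so Lemma 6 gives $\mathcal E_{a-1}\subset\mathcal D_P\cap\mathcal D_{P^\top}$. Theorem 1, applied to $u$ and $\bar v$, proves the claim on $\mathcal E_{a-1}$.

Now use the following facts from [G15], recalled in [G18, §§2–4]. For $\sigma>a+\frac12$ and small $\varepsilon>0$:

* $\mathcal E_{a-1}$ is dense in $H^{(a-1)(\sigma)}(\overline\Omega)$, which embeds continuously in $\dot H^{a-1/2-\varepsilon}$;
* $r^+P$ and $r^+P^*$ map $H^{(a-1)(\sigma)}(\overline\Omega)$ continuously to $\overline H^{1/2-a+\varepsilon}$;
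* $\gamma_k^{a-1}$ maps it continuously to $H^{1-k}(Y)$, for $k=0,1$.

Both sides of (1) are therefore continuous, and the identity extends by density. ∎

## 7. Proofs of Theorem 3 and Corollary 5

Both $\operatorname{Re}\mu$ and $\operatorname{Re}\mu'$ take values in $(a-\frac12,a+\frac12)$. By (F4), for integers $j$,
$$\dot{\mathcal A}^{\mu+j}\subset\dot H^{a+j},\qquad\text{and elements of }\mathcal A^{j-\mu'}\text{ are }H^{j-a}\text{-stable}.\tag{17}$$
The same holds with $\mu$ and $\mu'$ interchanged. In particular $\mathcal D_P\subset\mathcal D_{\max}$, and elements of $\mathcal D_P$ with $u_0=0$ lie in $\dot H^a$.

**Step 0: reduction to a coercive operator.** Gårding's inequality gives
$$\operatorname{Re}\langle Pw,\bar w\rangle\ge c\|w\|_a^2-C\|w\|_{a-1}^2,\qquad w\in\dot H^a .$$
Choose $\psi\in C_c^\infty(\mathbb R^n)$ with $C\langle\xi\rangle^{2a-2}\le\frac c2\langle\xi\rangle^{2a}+\psi(\xi)$. Then $P+\psi(D)$ is coercive on $\dot H^a$.

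Adding a smoothing operator does not change $\mathcal D_P$, $\mathcal D_{\max}$, the traces, or either side of (6). In Steps 1–4 we may therefore assume that $P$ is coercive. By Lax–Milgram, $r^+P:\dot H^a\to\overline H^{-a}$ then has a bounded inverse $G$. The same is true for $P^\top$.

**Step 1: regularity.** We claim that if $f$ is $H^{-a}$-stable, then $w=Gr^+f$ is $H^a$-stable. We use Nirenberg's difference quotients.

Let $Z$ be a compactly supported vector field tangent to $Y$, with flow $\Phi_h$. The flow preserves $\Omega$, and
$$P\frac{\Phi_h^*w-w}h=\frac{\Phi_h^*Pw-Pw}h+\Phi_h^*\,\frac1h\int_0^h\Phi_{-\theta}^*[P,Z]\Phi_\theta^*w\,d\theta .$$
Since $[P,Z]$ has order $2a$, the restriction of the right side to $\Omega$ is bounded in $\overline H^{-a}$ as $h\to0$. Hence $Zw\in\dot H^a$. This argument used only that $w\in\dot H^a$ and $Zr^+Pw\in\overline H^{-a}$.

Suppose inductively that all products of at most $k$ tangent fields send $w$ into $\dot H^a$. Then $PZ_1\cdots Z_kw$ is $Z_1\cdots Z_kPw$ plus operators of order $2a$ applied to such derivatives of $w$ of order less than $k$. Commuting once more shows that $Zr^+PZ_1\cdots Z_kw\in\overline H^{-a}$. So the argument applies to $Z_1\cdots Z_kw$, and the claim follows.

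By (F4),
$$w\in\dot{\mathcal A}^{a-1/2}\subset\dot{\mathcal A}^{\mu-1},\qquad\widehat{\chi w}=o(|\tau|^{-\operatorname{Re}\mu}).\tag{18}$$
If $f\in\mathcal A^{1-\mu'}$, then Theorem 2 and (18) give $w\in\mathcal D_P$ and $w_0=0$. In particular $w\in\dot{\mathcal A}^\mu$.

**Step 2: derivatives of solutions.** Let $g\in C^\infty(\mathbb R^n)\cap H^{-a}$ and $w=Gr^+g$. Put
$$\widetilde w=\partial_jw-Gr^+[P,\partial_j]w .\tag{19}$$
The distribution $[P,\partial_j]w$ lies in $\mathcal A^{-\mu'}$, so it is $H^{-a}$-stable by (17). Thus (18) applies to the last term of (19), and $\widetilde w\in\dot{\mathcal A}^{\mu-1}$. Also $r^+P\widetilde w=r^+\partial_jg$. Theorem 2, comparison of leading symbols, and boundedness of $G$ give
$$\widetilde w\in\mathcal D_P,\qquad\widetilde w_0=\nu_jw_1,\qquad\|\widetilde w\|_{a-1}\le C\|g\|_{-a}.\tag{20}$$

**Step 3: density.** Let $\rho\in C^\infty(\overline\Omega)$. It has an extension $\tilde\rho\in C_c^\infty(\mathbb R^n)$ with $\|\tilde\rho\|_{-a-1}\le2\|\rho\|_{\overline H^{-a-1}}$. This is because $C_c^\infty(\mathbb R^n\setminus\overline\Omega)$ is dense among the elements of $H^{-a-1}$ that vanish in $\Omega$.

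With $g=(1-\Delta)^{-1}\tilde\rho$, we have $\tilde\rho=g-\sum_j\partial_j(\partial_jg)$. Apply Step 1 to $g$ and Step 2 to each $\partial_jg$. We obtain $w\in\mathcal D_P$ with
$$r^+Pw=\rho,\qquad\|w\|_{a-1}\le C\|\rho\|_{\overline H^{-a-1}}.\tag{21}$$

Given $u\in\mathcal D_{\max}$, choose $u^{(k)}\in C_c^\infty(\Omega)$ tending to $u$ in $\dot H^{a-1}$. Choose $f^{(k)}\in C^\infty(\overline\Omega)$ tending to $r^+Pu$ in $\overline H^{1-a}$. Then $\rho^{(k)}=f^{(k)}-r^+Pu^{(k)}$ is smooth and tends to $0$ in $\overline H^{-a-1}$. Take $w^{(k)}$ as in (21). Then $u^{(k)}+w^{(k)}\in\mathcal D_P$ converges to $u$ in the graph norm.

**Step 4: traces.** For fixed $v\in\mathcal D_{P^\top}$, the left side of (6) is continuous in $u\in\mathcal D_{\max}$, by (17).

Let $\varphi\in C^\infty(Y)$. By Theorem 2, we can choose $v$ with traces $(0,-\varphi/s)$. Then (6) shows that $u\mapsto\int_Yu_0\varphi\,dS$ is continuous in the graph norm. Choosing next the traces $(\varphi/s,0)$ gives the same conclusion for $u\mapsto\int_Yu_1\varphi\,dS$. By density and the weak sequential completeness of $\mathcal D'(Y)$, both traces extend to $\mathcal D_{\max}$, and so does (6).

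If $u\in\mathcal D_{\max}\cap\dot H^a$, the left side of (6) vanishes whenever $v_0=0$, since then $v\in\dot H^a$. Hence $u_0=0$.

Conversely, suppose $u_0=0$. Then $w=u-Gr^+Pu$ lies in $\mathcal D_{\max}$ and satisfies $w_0=0$ and $r^+Pw=0$. For any $g\in C_c^\infty(\mathbb R^n)$, Step 1 for $P^\top$ gives $v\in\mathcal D_{P^\top}$ with $r^+P^\top v=r^+g$ and $v_0=0$. Formula (6) yields $\langle g,w\rangle=0$. So $w=0$ and $u\in\dot H^a$. This proves (a).

**Step 5: proof of (b).** Return to the original $P$. The map $r^+P:\dot H^a\to\overline H^{-a}$ is a compact perturbation of an isomorphism. It is therefore Fredholm of index zero, and its range is the annihilator of $N'$.

By Step 1 for $P+\psi(D)$, every $w\in\dot H^a$ with $r^+Pw\in r^+\mathcal A^{1-\mu'}$ lies in $\mathcal D_P$ and has $w_0=0$. This applies to $N$, and likewise to $N'$.

Choose $u^\varphi\in\mathcal D_P$ with Dirichlet trace $\varphi$. By (a), the solutions of the problem are exactly the $u^\varphi+w$ with $w\in\dot H^a$ and $r^+Pw=f-r^+Pu^\varphi$. They all lie in $\mathcal D_P$. For $v\in N'$, formula (6) gives
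$$\langle f-Pu^\varphi,v\rangle_\Omega=\langle f,v\rangle_\Omega+\int_Ys\varphi v_1\,dS .$$
The solvability criterion follows. ∎

*Proof of Corollary 5.* For a smoothing operator the identity holds with no boundary term. So we may assume that $P$ is coercive. Define $\widetilde u$ by (19), and apply (6) to $\widetilde u$ and $v$. Since $v_0=0$, (20) gives
$$\langle\partial_jPu,v\rangle_\Omega-\langle P^\top v,\partial_ju\rangle_\Omega+\langle[P,\partial_j]u,v\rangle=-\int_Ys\nu_ju_1v_1\,dS .$$
The first term equals $-\langle Pu,\partial_jv\rangle_\Omega$, because $r^+Pu$ has a smooth extension. By (7), $u$ and $v$ have no logarithmic terms in (4). Hence $u_1=\Gamma(\mu+1)(u/d^\mu)|_Y$ and $v_1=\Gamma(\mu'+1)(v/d^{\mu'})|_Y$. ∎

## 8. Example: the half-Laplacian with drift

Let $P=(-\Delta)^{1/2}+b\cdot\nabla$ with $b\in\mathbb R^n$, and put $\beta=b\cdot\nu$. Then
$$s=\sqrt{1+\beta^2},\qquad\delta=\frac{\arctan\beta}\pi,\qquad W_\pm=\frac{\beta\pm i}s\,b^{\tan},\qquad K_\pm=\kappa s,\qquad p_{\rm sub}=0 .$$
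Both exponents $\frac12\pm\delta$ are positive. After an integration by parts on $Y$, formula (6) reads
$$\int_\Omega(Pu\,v-u\,P^\top v)\,dx=\int_Y\Big(s(u_1v_0-u_0v_1)+\frac\beta{2s}\,b^{\tan}\!\cdot(v_0\nabla u_0-u_0\nabla v_0)+\kappa s\delta\,u_0v_0\Big)dS .$$

On the unit ball, (7) gives
$$u_{12}=-\frac{|b^{\tan}|^2}{2\pi^2s^4}\,u_0 .$$
So a term $d^\mu\log^2d$ is present wherever $b^{\tan}u_0\neq0$. At such points $u/d^{\mu-1}$ has no normal derivative, and the Neumann trace used in (1) does not exist. The logarithmic terms in (4) are therefore necessary.
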